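\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\E{\mathbb{E}}
\def\Pe{{\rm Pe}}
\def\eps{\varepsilon}
\def\gg{\mathfrak{g}}
\def\cE{\mathcal{E}}
\def\cU{\mathcal{U}}
\def\cK{\mathcal{K}}
\def\cC{\mathcal{C}}
\def\xx{\mathbf{x}}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title{Tumbling, wagging and flow alignment\\ for the planar Doi model of nematic polymers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Fokker-Planck equation for rigid polymers with the Maier-Saupe potential in a planar shear flow, without closure approximation and at arbitrary shear rate. We first locate, up to absolute multiplicative constants, the concentrations for which the polymers align with the flow, wag or tumble. We then prove convergence to the periodic solution for large initial data. In particular, when the concentration is a large multiple of $1+\Pe$, an open dense set of initial data is attracted by one periodic orbit, and all the other solutions converge to the unique steady state.
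\end{abstract}

\section{Introduction}

In~\cite{HLL}, He, Le Bris and Leli\`evre asked whether the orientation density of rigid polymers in a steady shear flow becomes periodic in time. They proved that it does for an approximate planar model, based on the Doi closure. Their result requires a small P\'eclet number $\Pe$, a shape parameter $|a|<1$, a concentration $N>1/(1-a^2)$, and an initial conformation tensor in a suitable annulus. The closure provides a planar differential equation, treated as in~\cite{LFZ} by the Poincar\'e-Bendixson Theorem. For the rigid rod model itself no such equation is available, and the question was left open.

The expected answer has long been known from computations~\cite{MM,Lar}. As the shear rate increases, a concentrated suspension first \emph{tumbles} (its mean direction rotates), next \emph{wags} (it oscillates near the flow direction), and finally \emph{aligns} with the flow. The mathematical results on periodic motion that we know of for the unclosed model concern weak shear. Steady states and multiscale expansions are studied in~\cite{ZW,ZZ}. The planar equation is also that of the active rotators of~\cite{SK}, for which Giacomin, Pakdaman, Pellegrin and Poquet~\cite{GPPP} construct locally stable periodic solutions under a sufficiently small forcing. This is the closest earlier result. We also refer to~\cite{GPP} for the global dynamics without flow, to~\cite{Vuk} for inertial manifolds, to~\cite{LP} for periodic solutions of other mean-field equations, and to~\cite{CFLW} for three-dimensional tensor models.

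The purpose of this article is to treat the planar rigid rod model for all $\Pe>0$ and all $0\le a\le1$. This includes the thin rods $a=1$ of the classical theory, which do not rotate at all in the absence of noise. Set, with $1/0=\infty$,
\begin{equation}\label{Lambda}
\Lambda=1+\min\Big\{\Pe^{2/3},\frac1{1-a^2}\Big\},\qquad
\Lambda'=1+\min\Big\{\Pe^{4/5},\frac1{(1-a^2)^2}\Big\}.
\end{equation}
We prove that there are absolute constants $c,C>0$ with the following properties.
\begin{itemize}
\item If $N\le c\Lambda$, every solution converges exponentially fast to a unique steady state (Proposition~\ref{p:align}).
\item If $N\ge C\Lambda$, there is an exponentially stable periodic solution (Proposition~\ref{p:per}). It wags if $N\le c\Lambda'$ and tumbles if $N\ge C\Lambda'$ (Proposition~\ref{p:wag}).
\item The probability that a randomly deformed initial density is attracted by this solution tends to one as $N/\Lambda\to\infty$, uniformly in $\Pe$ and $a$ (Proposition~\ref{p:random}).
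\item If $N\ge C(1+\Pe)$, every solution converges exponentially fast either to this periodic solution, up to a time shift, or to the unique steady state. The first case holds on an open dense set of initial data (Proposition~\ref{p:global}).
\end{itemize}
For thin rods at high concentration this gives the observed sequence together with its scales: tumbling for $\Pe\le cN^{5/4}$, wagging for $CN^{5/4}\le\Pe\le cN^{3/2}$, and alignment for $\Pe\ge CN^{3/2}$.

The shear, the interaction and the noise all act on a rod through M\"obius transformations of the circle. In Section~\ref{s:model} we use this to rewrite the equation in moving frames, where the interaction remains regular even when the frame degenerates. Section~\ref{s:lin} contains one linear estimate, which is applied in a different frame in each of Sections~\ref{s:align} to~\ref{s:large}. Several ingredients are borrowed. The M\"obius action and its hyperbolic geometry are classical for noiseless oscillators~\cite{MMS,CEM}, and so is the trapping of a majority cluster~\cite{HKR}. The cancellation in $H^{-1/2}$ appears in~\cite{CKT,CTV}, the conformal barycentre is that of~\cite{DE}, and the angular scale $\Pe^{-1/3}$ is familiar for dilute rods~\cite{HL}.

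Our results have limitations. They are two-dimensional, and they do not describe the transition window $c\Lambda<N<C\Lambda$. When $N\ge C\Lambda$ but $N<C(1+\Pe)$, we control most initial data, in the above sense, and not all of them. In particular we do not obtain a Poincar\'e-Bendixson Theorem for all values of the parameters.

\section{The original model and its moving frames}\label{s:model}

\subsection{The planar rigid rod model}

As in~\cite{HLL}, a rod is a unit vector $\xx_t\in\R^2$ that solves
$$d\xx_t=P(\xx_t)\big(\kappa+4N\,\E(\xx_t\otimes\xx_t)\big)\xx_t\,dt+\sqrt2\,P(\xx_t)\circ dB_t,\qquad
\kappa=\frac{\Pe}2\begin{bmatrix}0&a+1\\a-1&0\end{bmatrix},$$
where $P(\xx)={\rm Id}-\xx\otimes\xx$. By symmetry, the case $\Pe\neq0$, $|a|\le1$ reduces to $\Pe>0$, $0\le a\le1$. A rod has no head or tail, so we write $\xx=\pm(\cos\frac\theta2,-\sin\frac\theta2)$ with $\theta\in\T=\R/2\pi\mathbb Z$. Integrals over $\T$ and its subsets are normalized by $\int_\T1=1$. After multiplying time by $4$, the density $\rho$ of $\theta$ solves
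\begin{equation}\label{FP}
\partial_t\rho=\rho''-(v\rho)',\qquad v=\omega(1-a\cos\theta)+N\im(ze^{-i\theta}),\qquad z=\int e^{i\theta}\rho,
\end{equation}
with $\omega=\Pe/4$. The number $z$ encodes the conformation tensor, and the mean direction makes the angle $-\frac12\arg z$ with the flow. Initial data are probability densities in $L^2(\T)$. Since $v$ and its derivatives are bounded a priori, the solutions are global, and smooth and positive for $t>0$.

We write $\hat u_j=\int e^{ij\theta}u$ and $\|\cdot\|_k$ for the norm of $H^k(\T)$. The constants $c,C>0$ never depend on $(N,\Pe,a)$, whereas $K$ may depend on these parameters and on the solution. We set
$$\alpha=\tfrac12\omega(1-a),\qquad\beta=\tfrac12\omega(1+a),\qquad\ell_0=\sqrt{\alpha/\beta}.$$

\subsection{A rewriting of the equation}

Let $G\simeq PSL_2(\R)$ be the group of M\"obius transformations of the circle. Its Lie algebra $\gg$ consists of the vector fields $\Omega+\im(He^{-i\theta})$, with $\Omega\in\R$ and $H\in\mathbb C$. Such a field moves $\zeta=e^{i\theta}$ by $\dot\zeta=i\Omega\zeta+\frac12(H-\bar H\zeta^2)$. We denote by $\|\cdot\|$ the supremum norm on $\gg$, and set
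$$e_\pm=1\pm\cos,\qquad e_0=\sin,\qquad n_\sigma=\tfrac12(e_++\sigma^2e_-),\qquad D_Xu=(Xu)'.$$
Equation~\eqref{FP} has the form
\begin{equation}\label{lin}
\partial_tu=D_X^2u-D_Vu,\qquad X(t),V(t)\in\gg,\quad X\ge0,
\end{equation}
and this form is preserved by time-dependent changes of variable in $G$.

For $0<\sigma\le1$, we call \emph{frame $(\psi,\sigma)$} the variable $y$ defined by $\tan\frac{\theta-\psi}2=\sigma\tan\frac y2$. Since $f(\psi+x)=f(\psi)+f'(\psi)e_0(x)+f''(\psi)e_-(x)$ for $f\in\gg$, the field $f$ becomes
\begin{equation}\label{frame}
\frac{f(\psi)}\sigma\,n_\sigma+f'(\psi)\,e_0+\sigma f''(\psi)\,e_-
\end{equation}
in this frame. If the frame moves, $-(\dot\psi/\sigma)\,n_\sigma-(\dot\sigma/\sigma)\,e_0$ is added to $V$.

\begin{prop}\label{p:F}
Let $e^{i\theta}=e^{i\theta_0}(e^{iy}-b)/(1-\bar be^{iy})$ with $|b|<1$, and let $\mu$ be the density of $y$. The field $\im(ze^{-i\theta})$ then becomes
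$$F_b[\mu]=\im\Big(\bar be^{iy}+m_b[\mu]\,e^{-iy}(1-\bar be^{iy})^2\Big),\qquad m_b[\mu]=\sum_{j\ge1}\hat\mu_j\,\bar b^{\,j-1}.$$
This expression extends to $|b|\le1$, where $|m_b[u]|\le C\|u\|_1$ and $|m_b[u]-m_{b'}[u]|\le C|b-b'|\,\|u\|_2$. Moreover,
\begin{equation}\label{Fm1}
F_{-1}[\mu]=-e_0+\tfrac12U[\mu]\,e_+,\qquad U[\mu]=4\im m_{-1}[\mu].
\end{equation}
\end{prop}
\begin{proof}
By rotation invariance we may take $\theta_0=0$. Then $z=-b+(1-|b|^2)m$ with $m=m_b[\mu]$. For $\eta=e^{iy}$, the equation $2\dot\zeta=z-\bar z\zeta^2$ becomes
$$2\dot\eta=\frac{z(1-\bar b\eta)^2-\bar z(\eta-b)^2}{1-|b|^2}=m(1-\bar b\eta)^2-\bar m(\eta-b)^2+\bar b\eta^2-b,$$
which is the announced formula. The bounds follow from $\sum|\hat u_j|\le C\|u\|_1$ and $\sum j|\hat u_j|\le C\|u\|_2$.
\end{proof}

\section{Analysis of equation~\eqref{lin} for given coefficients}\label{s:lin}

For $u$ with zero mean, set $|u|_*^2=\sum_{j\ge1}|\hat u_j|^2/j$. If $V=\Omega+\im(He^{-i\theta})$, the $j$-th coefficient of $-D_Vu$ is $ij\Omega\hat u_j+\frac j2(H\hat u_{j-1}-\bar H\hat u_{j+1})$. Hence $D_V$ is skew-symmetric for $|\cdot|_*$. This norm is therefore invariant under $G$, and solutions to~\eqref{lin} with zero mean satisfy
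\begin{equation}\label{star}
\frac d{dt}|u|_*^2=-2|D_Xu|_*^2 .
\end{equation}

In our frames the diffusion may degenerate. The next proposition shows that this is harmless if, most of the time, the drift repels from the degenerate zone or carries the mass across it.

\begin{prop}\label{p:lin}
Let $k\ge1$, $A,B\ge1$, and $q\in\gg$ with $\|q\|\le A$. Let $u$ solve~\eqref{lin} on some time interval, with $\|X\|\le A$. Assume that $u$ is a probability density or has zero mean, and set $\cE=\int e^q(\partial^ku)^2+(\int u)^2$, which is equivalent to $\|u\|_k^2$. Call a time \emph{good} if
\begin{equation}\label{good}
\|X\|\ge1/B,\qquad\|V'\|+\|Vq'\|\le B,\qquad(2k+1)V'-Vq'\ge1/A-BX\ \text{ on }\T .
\end{equation}
\begin{itemize}
\item[(a)] At all times, $\dot\cE\le C_{k,A}\,(\|X\|^2+\|V'\|+\|Vq'\|)\,\cE$.
\item[(b)] At good times, $\dot\cE\le-\cE/(2A)+C_{k,A,B}\,\Theta$, where $\Theta=1$ for a density and $\Theta=|D_Xu|_*^2$ for zero mean.
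\item[(c)] There is $\delta_0=\delta_0(k,A)>0$ with the following property. If all the times outside a set $\mathcal B$ are good, and
\begin{equation}\label{bad}
\int_{\mathcal B\cap[t_1,t_2]}\big(1+\|V'\|+\|Vq'\|\big)\,dt\le\delta_0\,(1+t_2-t_1)\quad\text{for all }t_1\le t_2,
\end{equation}
then, with $C,\lambda>0$ depending only on $k,A,B$,
\begin{equation}\label{decay}
\|u(t_2)\|_k\le Ce^{-\lambda(t_2-t_1)}\|u(t_1)\|_k+C\int u .
\end{equation}
\end{itemize}
\end{prop}
\begin{proof}
Set $w=\partial^ku$. Differentiating~\eqref{lin} and integrating by parts, we get
$$\dot\cE=-2\int e^qX^2w'^2+\int e^q\big(Vq'-(2k+1)V'+\Xi\big)w^2+2\int e^qwr,$$
where $|\Xi|\le C(X^2+X'^2+|XX''|)$ and $\|r\|_0\le C(\|X\|^2+\|V'\|)\|u\|_{k-1}$. This gives (a).

Since $X\ge0$, we have $X'^2\le CX$, so $|\Xi|\le CX$. At a good time the factor in parentheses is thus at most $-1/A+CX$. An integration by parts gives $\int Xw^2\le C(\|Xw'\|_0+\|w\|_0)\|u\|_{k-1}$. By Young's inequality and interpolation,
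$$\dot\cE\le-\frac2{3A}\,\cE+C\|u\|_{L^1}^2 .$$
This proves (b) for densities. For zero mean, it remains to show that for each $\delta>0$,
$$\|u\|_{L^1}\le\delta\|u\|_k+C_\delta|D_Xu|_*$$
uniformly for $X\ge0$ with $1/B\le\|X\|\le A$. If this failed, compactness would give such an $X$ and some $u\ne0$ with zero mean and $Xu$ constant. As $X$ vanishes at one point at most, $u$ would have a constant sign, a contradiction.

We turn to (c). For $\delta_0$ small, (a), (b) and~\eqref{bad} yield
$$\cE(t_2)\le2e^{-(t_2-t_1)/4A}\cE(t_1)+C\int_{t_1}^{t_2}e^{-(t_2-t)/4A}\,\Theta(t)\,dt .$$
This is~\eqref{decay} for densities. For zero mean, \eqref{star} gives $\int_{t_1}^{t_2}\Theta\le C\cE(t_1)$. Hence $\cE(t_2)+\int_{t_1}^{t_2}\cE\le C\cE(t_1)$ for all $t_1\le t_2$. It follows that $(t_2-t_1)\cE(t_2)\le C\cE(t_1)$, and iterating gives exponential decay.
\end{proof}

\section{Long-time convergence to a steady state}\label{s:align}

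\begin{prop}\label{p:align}
There is $c>0$ such that, if $0\le N\le c\Lambda$, equation~\eqref{FP} has a unique steady state $\rho_*$, and every solution satisfies $\|\rho(t)-\rho_*\|_0\le Ke^{-c\Lambda t}$.
\end{prop}
\begin{proof}
Set $\ell=\min\{1,\max(\ell_0,\beta^{-1/3})\}$. Then $\ell^{-2}$ is comparable to $\Lambda$, so that $\delta=N\ell^2$ is as small as we wish. We use the time $\tau=t/\ell^2$, and a dot denotes $d/d\tau$. In the frame $(0,\ell)$, the density $\mu$ solves~\eqref{lin} with
$$X=n_\ell,\qquad V=S+W,\qquad S=p_+e_++p_-e_-,\qquad W=\delta F_b[\mu],$$
where $p_+=\alpha\ell$, $p_-=\beta\ell^3$ and $b=(\ell-1)/(\ell+1)$. By the choice of $\ell$, we have $0\le p_--p_+\le1$, and either $\ell=1$ or $p_-\ge1$.

\medskip\noindent{\it Step 1: The linear estimate}

\noindent Take $k\in\{1,2\}$ and $q=24\,e_0/(1+p_-)$. We claim that any time at which $\|W\|\le1$ is good, with absolute $A,B$. Indeed $\|V'\|\le2$ and $\|Vq'\|\le C$, which is enough if $\ell=1$, since then $X=1$. If $\ell<1$, then $V(\pi)\ge2p_--1\ge(1+p_-)/2$. The uniformly Lipschitz function $(2k+1)V'-Vq'$ is thus at least $2$ at $y=\pi$, hence at least $1-BX$ on $\T$.

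At the other times, $1+\|V'\|+\|Vq'\|\le C\|W\|$. Therefore~\eqref{decay} holds, for $\delta$ small and whatever the expression of $W$, as soon as
\begin{equation}\label{Wsmall}
\int_{\tau_1}^{\tau_2}\|W\|\,d\tau\le C\delta\,(1+\tau_2-\tau_1).
\end{equation}

\medskip\noindent{\it Step 2: A bound for all solutions}

\noindent We show that $\|\mu(\tau)\|_2\le C$ for $\tau$ large. If $\ell>1/2$, then $|b|\le1/3$, so $\|W\|\le C\delta$ and Step 1 applies. If $\ell\le1/2$, the field $W$ may be large, and we remove its large part by a rotation. In this case $a\ge3/5$, and $P=a\omega\ell^3$ satisfies $\frac34\le\frac34p_-\le P\le p_-$.

For $g\in\R$, let $\tilde\mu$ be the density in the frame $(\gamma,\ell)$ with $\gamma=\ell g/P$, and set $\mathcal G=-\int\tilde\mu\log X\ge0$. For fixed $\rho$ we have $|\partial_g\mathcal G|=|\int X'\tilde\mu|/P\le1$. The equation $g=\delta\mathcal G$ thus defines a smooth function $g(\tau)\ge0$, and we work in the corresponding moving frame. Let $\tilde z=ze^{-i\gamma}$ and $Y=\im\tilde z/\ell=\int\tilde\mu\,e_0/X$. By~\eqref{frame}, the drift is now $S+W$ with
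\begin{align*}
W={}&\big(w_0+\ell a\omega(1-\cos\gamma)\big)X+\big(\ell^2a\omega\sin\gamma-\delta\re\tilde z\big)e_0\\
&-\big(\ell^3a\omega(1-\cos\gamma)+\delta\ell\im\tilde z\big)e_-,
\end{align*}
where $w_0=\delta Y-\dot g/P$. Since $\ell\le\sqrt X$ and $|e_0|\le2\sqrt X$, we have
$$|W|\le C(|w_0|+\delta+g+g^2)\sqrt X\quad\text{on }\T.$$
A direct computation gives $-SX'/X=Pe_0/X+(p_+-p_-)e_0$. Using $|X'|\le\sqrt X$, we obtain
$$\dot{\mathcal G}=-\int\big(XX''+(S+W)X'/X\big)\tilde\mu=PY+O(1+|w_0|+g^2).$$
As $\dot g=\delta\dot{\mathcal G}$, the term $Y$ cancels in $w_0$, and $|w_0|\le C\delta(1+g^2)$. By Jensen's inequality,
$$|W|\le C\delta(1+\mathcal G^2)\sqrt X\le C\delta\mathcal M\sqrt X,\qquad\text{where }\mathcal M=\int\tilde\mu\,X^{-1/4}\ge1 .$$

To estimate $\mathcal M$, let $\chi$ have zero mean and $\chi'=X^{-1/4}-\int X^{-1/4}$. Since $X\ge\cos^2(y/2)$, the functions $\chi$, $\sqrt X\chi'$ and $X(X\chi')'$ are bounded by absolute constants. Moreover $p_-(2-2X)\le S\le2p_-$. Therefore
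$$\frac d{d\tau}\int\chi\tilde\mu\ge p_-(2\mathcal M-C)-C\delta\mathcal M-C\ge p_-(\mathcal M-C).$$
Integrating in time gives $\int_{\tau_1}^{\tau_2}\mathcal M\le C(1+\tau_2-\tau_1)$, hence~\eqref{Wsmall}. By Step 1, $\|\tilde\mu\|_2\le C$ for $\tau$ large. Then $\mathcal G\le C$, so $\gamma/\ell\le C$. The frames $(\gamma,\ell)$ and $(0,\ell)$ differ by the flow of $X$ during the time $\gamma/\ell$, and the bound on $\mu$ follows.

\medskip\noindent{\it Step 3: Contraction}

\noindent We return to the frame $(0,\ell)$. For large times, any two solutions $\mu_1,\mu_2$ satisfy $\|W_i\|\le C\delta$, by Step 2 and Proposition~\ref{p:F}. Their difference $u$ solves~\eqref{lin} with the drift $V_1$ and the source term $-D_{W_1-W_2}\mu_2$. This source has zero mean and $H^1$ norm at most $C\delta\|u\|_1$. By~\eqref{decay}, the Duhamel formula and the Gronwall Lemma, $\|u\|_1\le Ke^{-\lambda\tau/2}$. Applied to $\mu(\tau)$ and $\mu(\tau+h)$, uniformly in $0\le h\le1$, this shows that $\mu$ converges. Its limit is a steady state, which attracts every solution.
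\end{proof}

\section{Periodic solutions at high concentration}\label{s:per}

From now on we use the time $\tau=Nt$, and we set
$$\ell=\min\Big\{1,\max\Big(\ell_0,\frac N{4\beta}\Big)\Big\},\qquad\eps=\frac1{\ell\sqrt N}.$$
Since $\eps^{-2}=\min\{N,\max(N\ell_0^2,N^3/16\beta^2)\}$, we have $\eps^2\le C\Lambda/N$ when $N\ge\Lambda$. We always assume that $\eps$ is small.

Let $\phi$ be the variable of the frame $(0,\ell)$. In this variable the noise field is $\eps n$, with $n=n_\ell$, and the shear is
$$s=p_+e_++p_-e_-,\qquad p_+=\frac\alpha{N\ell},\qquad p_-=\frac{\beta\ell}N .$$
By the choice of $\ell$,
\begin{equation}\label{cases}
\big(p_+=p_-\ \text{ or }\ 0\le p_+\le p_-\le\tfrac14\big)\qquad\text{and}\qquad\big(\ell=1\ \text{ or }\ p_-\ge\tfrac14\big).
\end{equation}
In particular $\|s'\|\le1/4$, although $s$ itself may be large.

\subsection{A frame that follows the rods}

In Sections~\ref{s:per} and~\ref{s:conc}, $\mu$ is the density in a second frame $(\psi,\sigma)$, taken with respect to the variable $\phi$. Given a solution $\rho$, we move $\psi\in\R$ by the ordinary differential equation
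\begin{equation}\label{psi}
\dot\psi=s(\psi)+\sigma U[\mu].
\end{equation}
By~\eqref{frame} and~\eqref{Fm1}, $\mu$ solves~\eqref{lin} with
\begin{equation}\label{XV}
\begin{aligned}
X&=\frac{\eps n(\psi)}\sigma\,n_\sigma+\eps n'(\psi)e_0+\eps\sigma n''(\psi)e_-,\qquad
V=\Big(s'(\psi)-1-\frac{\dot\sigma}\sigma\Big)e_0+W,\\
W&=\Big(\sigma s''(\psi)-\frac{\sigma^2}2U[\mu]\Big)e_-+F_{b(\psi)}[\mu]-F_{-1}[\mu].
\end{aligned}
\end{equation}
Here, with $c_\sigma=(1-\sigma)/(1+\sigma)$,
$$b(\psi)=-\frac{c_\sigma+c_\ell e^{-i\psi}}{1+c_\sigma c_\ell e^{-i\psi}} .$$
The modulus of the denominator is at least $d(\psi)=\max(\sigma,\sqrt{n(\psi)})$. Hence $|1+b|\le4\sigma/d$ and $|b(\psi_1)-b(\psi_2)|\le4\sigma|\psi_1-\psi_2|/(d_1d_2)$, where $d_i=d(\psi_i)$. For densities bounded by $R$ in $H^2$, Proposition~\ref{p:F} gives
\begin{equation}\label{West}
\|W\|\le C_R\frac\sigma d,\qquad
\|W_1-W_2\|\le C_R\Big(\frac\sigma{d_1}\|\mu_1-\mu_2\|_2+\frac\sigma{d_1d_2}|\psi_1-\psi_2|\Big).
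\end{equation}

Thus $W$ is small unless $\psi$ is close to $\pi$, where it spends little time. More precisely, as long as $\sigma|U[\mu]|\le1/8$, every nonincreasing function $f\ge0$ satisfies
\begin{equation}\label{occ}
\int_{\tau_1}^{\tau_2}f\big(\sqrt{n(\psi)}\big)\,d\tau\le C(1+\tau_2-\tau_1)\int_0^1f(x)\,dx .
\end{equation}
Indeed, $n(\psi)\ge1/2$ unless $\ell<1$ and $\psi$ lies in the arc $|\psi-\pi|\le\pi/2$. If $\ell<1$, \eqref{cases} gives $|\dot\psi|\le3p_-$ everywhere and $\dot\psi\ge p_-/2$ on this arc. The arc is therefore crossed at most $2+p_-(\tau_2-\tau_1)$ times. Each crossing contributes at most $Cp_-^{-1}\int_0^1f$, because $\sqrt n\ge|\psi-\pi|/4$ there.

\begin{prop}\label{p:trap}
Take $\sigma=\eps$. There are absolute constants $C_1\ge1$ and $\lambda>0$ such that, for every $R\ge1$, if $\eps\le\eps(R)$ and $\|\mu(0)\|_4\le R$, then
\begin{equation}\label{trap}
\|\mu(\tau)\|_4\le C_1e^{-\lambda\tau}\|\mu(0)\|_4+C_1\qquad\text{for all }\tau\ge0 .
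\end{equation}
Moreover, \eqref{decay} holds with absolute constants and $k=2$ for the coefficients~\eqref{XV}.
\end{prop}
\begin{proof}
Fix $R'$ and consider a time interval on which $\|\mu\|_4\le R'$. We apply Proposition~\ref{p:lin} with $q=0$, $A=2$, $k\in\{2,4\}$ and $\mathcal B=\{n(\psi)\le\nu_0^2\}$. By~\eqref{West} and~\eqref{occ}, the left-hand side of~\eqref{bad} is at most
$$(C\nu_0+C_{R'}\,\eps|\log\eps|)(1+\tau_2-\tau_1).$$
So~\eqref{bad} holds for an absolute $\nu_0>0$ and $\eps$ small in terms of $R'$. Outside $\mathcal B$, we have $\|W\|\le C_{R'}\eps/\nu_0$, $X(0)\ge\nu_0^2$ and $X\ge\frac12\nu_0^2e_+-C\eps$. Hence
$$V'=(1-s'(\psi))(1-e_+)+W'\ge\tfrac12-3\nu_0^{-2}X$$
for $\eps$ small, and these times are good with an absolute $B$. The constants in~\eqref{decay} thus do not depend on $R'$. Taking $R'=3C_1R$, a continuity argument concludes the proof.
\end{proof}

\subsection{Existence and stability of a periodic solution}

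We need to exclude steady states that are strongly trapped by their own drift. For $a=1$, this is where the noise makes the rods rotate. The proof is given in the appendix.

\begin{prop}\label{p:nosteady}
There is $D_0$ such that the drift $v$ of a steady state of~\eqref{FP} has no zero at which $v'=-l<0$ with $\min(l,l^3/\omega^2)\ge D_0$.
\end{prop}

\begin{prop}\label{p:per}
There are $c,C>0$ such that, if $N\ge C\Lambda$, equation~\eqref{FP} has a nonconstant, orbitally stable periodic solution $\rho_{per}$. The set $\cU$ of the initial data for which
\begin{equation}\label{cv}
\|\rho(t)-\rho_{per}(t+t_0)\|_0\le Ke^{-cNt}\qquad\text{for some }t_0,\ K
\end{equation}
is open and contains the orbit. If $\eps\le\eps(R)$, it contains every density for which $\|\mu\|_4\le R$ in some frame $(\psi,\eps)$.
\end{prop}
\begin{proof}
Take $\sigma=\eps$, and denote by $\Phi_\tau$ the semiflow on the pairs $(\psi,\mu)$. Let $\cK$ be the set of probability densities with $\|\mu\|_4\le2C_1$, which is compact in $H^2$. By~\eqref{trap}, $\Phi_\tau$ maps $\R\times\cK$ into itself for $\tau$ larger than an absolute constant. The solutions starting there are bounded in $H^4$ by an absolute constant.

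\medskip\noindent{\it Step 1: Comparison of two solutions}

\noindent For two such solutions, set $\xi=\psi_1-\psi_2$ and $u=\mu_1-\mu_2$. Then $u$ solves~\eqref{lin} with the coefficients $X_1,V_1$ and the source term $(D_{X_1}^2-D_{X_2}^2-D_{V_1-V_2})\mu_2$. By~\eqref{West}, the $H^2$ norm of this source is at most
$$C\frac\eps{d_1}\|u\|_2+C\Big(1+\frac\eps{d_1^2}+\frac\eps{d_2^2}\Big)|\xi| .$$
By~\eqref{occ}, on any time interval of length one, the integral of $\eps/d_1$ is at most $C\eps|\log\eps|$ and that of $\eps/d_i^2$ is at most $C$. The Duhamel formula and the Gronwall Lemma give
\begin{equation}\label{uest}
\|u(\tau)\|_2\le Ce^{-\lambda\tau/2}\|u(0)\|_2+C\sup_{[0,\tau]}|\xi| .
\end{equation}
On the other hand, $\dot\xi=\bar s\,\xi+\eps U[u]$, where $\bar s$ is the mean of $s'$ between $\psi_2$ and $\psi_1$. For $T\ge1$ and $\eps$ small in terms of $T$, it follows that $\sup_{[0,T]}|\xi|\le C_T(|\xi(0)|+\eps\|u(0)\|_2)$.

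The flow of $s$ is the projective action of $\exp\big(\tau\big[\begin{smallmatrix}0&-p_-\\p_+&0\end{smallmatrix}\big]\big)$. By~\eqref{cases}, this matrix has norm at most $C(1+\tau)$, so the derivative of the flow at time $T$ is at least $cT^{-2}$. Each $\psi_i$ stays within $C_T\eps$ of a trajectory of $s$, and $\|s''\|\le1/4$. Therefore $\exp\int_0^T\bar s\ge cT^{-2}e^{-C_T\eps}$.

We now fix $T$ so large that $Ce^{-\lambda T/2}$ in~\eqref{uest} is much smaller than $cT^{-2}$. We obtain absolute constants $\vartheta\in(0,1)$ and $M$ such that, for $\eps$ small,
\begin{equation}\label{cone}
\begin{gathered}
\|u(T)\|_2\le\tfrac\vartheta4\|u(0)\|_2+M|\xi(0)|,\\
\vartheta|\xi(0)|-M\eps\|u(0)\|_2\le|\xi(T)|\le M|\xi(0)|+M\eps\|u(0)\|_2 .
\end{gathered}
\end{equation}

\medskip\noindent{\it Step 2: An attracting invariant circle}

\noindent Set $L=4M/\vartheta$ and assume $LM\eps\le\vartheta/4$. By~\eqref{cone}, if $\|u(0)\|_2\le L|\xi(0)|$, then $|\xi(T)|\ge\vartheta|\xi(0)|/2$ and $\|u(T)\|_2\le L|\xi(T)|$.

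Let $h:\R\to\cK$ be $2\pi$-periodic and $L$-Lipschitz for the $H^2$ norm. The first component of $\Phi_T(\psi,h(\psi))$ is a continuous injective function of $\psi$ that commutes with the shift by $2\pi$, hence a homeomorphism. So $\Phi_T$ maps the graph of $h$ onto the graph of a function $\tilde h$ of the same class. Comparing any $(\psi,\mu)\in\R\times\cK$ with $(\psi,h(\psi))$, we get
$$\|\mu(T)-\tilde h(\psi(T))\|_2\le\big(\tfrac\vartheta4+LM\eps\big)\|\mu-h(\psi)\|_2\le\tfrac12\|\mu-h(\psi)\|_2 .$$
Thus $h\mapsto\tilde h$ is a contraction for the uniform distance. Let $h$ now be its fixed point, and $\cC$ the graph of $h$. The last inequality shows that $\cC$ attracts $\R\times\cK$ exponentially fast, and contains every subset of it that $\Phi_T$ maps onto itself. This applies to $\Phi_\tau\cC=\Phi_{\tau+T}\cC$, so $\cC$ is invariant under the semiflow. On $\cC$, the motion is given by
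$$\dot\psi=\mathcal V(\psi),\qquad\mathcal V=s+\eps U[h].$$

\medskip\noindent{\it Step 3: There is no rest point on the circle}

\noindent Suppose that $\mathcal V(\psi)=0$. Then $(\psi,h(\psi))$ corresponds to a steady state of~\eqref{FP}, and $s(\psi)\le C\eps$. By~\eqref{cases}, this forces $p_-\le1/4$, so that $\omega\le2\beta\le N/(2\ell)$. It also forces $n(\psi)\ge1/2$, since $p_-e_-(\psi)\le C\eps$. Hence $V=-(1-s'(\psi))e_0+O(\eps)$ has a zero at which $V'\le-1/2$.

The frame is at rest, and the slope of a vector field at a zero does not depend on the coordinate. So $v$ has a zero with slope $-l\le-N/2$, and $\min(l,l^3/\omega^2)\ge1/(2\eps^2)$. This contradicts Proposition~\ref{p:nosteady}.

\medskip\noindent{\it Step 4: Conclusion}

\noindent Since $\mathcal V$ does not vanish, the motion on $\cC$ is periodic modulo $2\pi$, and $\psi$ makes one turn per period. It defines a periodic solution $\rho_{per}$. As $\mu\le C$, the density of $\rho_{per}$ in the variable $\phi$ is at most
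\begin{equation}\label{cauchy}
\frac{C\eps}{\eps^2+{\rm dist}_\T(\phi,\psi)^2},
\end{equation}
so $\rho_{per}$ is not constant in time.

A solution that enters $\R\times\cK$ satisfies $\|\mu-h(\psi)\|_2\le Ce^{-c\tau}$. If $\Psi$ is a primitive of $1/\mathcal V$, then $|\frac d{d\tau}\Psi(\psi)-1|\le Ke^{-c\tau}$. Thus $\Psi(\psi)-\tau$ converges exponentially fast, which gives~\eqref{cv}. By~\eqref{trap}, this covers all the data with $\|\mu\|_4\le R$. Finally, \eqref{trap} and invariance give $\|h\|_4\le C_1$, so that $\cK$ contains all the densities that are close to $h(\psi)$ in $H^4$. The time-one map of~\eqref{FP} is continuous from $L^2$ to $H^4$. Orbital stability and the openness of $\cU$ follow.
\end{proof}

\subsection{Tumbling and wagging}

\begin{prop}\label{p:wag}
There are $c,C>0$ such that the following holds along $\rho_{per}$. If $N\ge C\Lambda'$, then $z$ does not vanish and winds once around $0$ in each period: the mean direction tumbles. If $C\Lambda\le N\le c\Lambda'$, then $\re z\ge1/2$: the mean direction stays within $\pi/6$ of the flow direction.
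\end{prop}
\begin{proof}
The ratio $(\ell/\eps)^2=\min\{N,\max(N\ell_0^4,N^5/(4\beta)^4)\}$ is large in the first case, where also $N\ge C\Lambda/2$. It is small in the second case.

The map $\phi\mapsto\theta(\phi)$ has derivative $\ell/n\le1/\ell$. By~\eqref{cauchy}, the mass at distance more than $\ell/4$ from $\psi$ is at most $C\eps/\ell$. In the first case we get $|z-e^{i\theta(\psi)}|\le1/4+C\eps/\ell<1$, so $z$ winds as $\psi$ does. In the second case we use $1-\cos\theta\le2\ell^2/n(\phi)$ and $\int1/n=1/\ell$. With~\eqref{cauchy}, this gives $1-\re z\le C\ell/\eps\le1/2$.
\end{proof}

\section{Long-time convergence to the periodic solution}\label{s:large}

\subsection{Concentrated and randomly deformed initial data}\label{s:conc}

We first remove the restriction $\sigma=\eps$ on the initial width.

\begin{prop}\label{p:width}
For every $R\ge1$ there is $\eps_R>0$ such that, if $\eps\le\eps_R$, then $\cU$ contains every density for which $\|\mu\|_4\le R$ in some frame $(\psi_0,\sigma_0)$ with $\sigma_0\le\eps_R$.
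\end{prop}
\begin{proof}
We move $\psi$ by~\eqref{psi} and $\sigma$ by
$$\sigma\dot\sigma=-(1-s'(\psi))\sigma^2+\eps^2n(\psi)^2 .$$
Then $\sigma\le\bar\sigma(\tau)=\sigma_0e^{-3\tau/4}+2\eps$. With $\nu=\eps n(\psi)/\sigma$, \eqref{XV} reads $X=\nu n_\sigma+O(\eps)$ and $V=-\nu^2e_0+W$.

We use Proposition~\ref{p:lin} with $k=4$, $q=0$ and $A=2$. If $\nu/\eps$ exceeds a large absolute constant, the pair $(X/\nu,-e_0)$ satisfies~\eqref{good}. Since $\dot\cE$ is linear in the generator, (a) and (b) then give $\dot\cE\le\nu^2(C_2-\cE/4)+C\|W\|\cE$. Otherwise, (a) gives $\dot\cE\le C(\eps^2+\|W\|)\cE$. In both cases the logarithmic derivative of $\max(\cE,4C_2)$ is at most $C(\eps^2+\|W\|)$.

Set $T=1+2|\log\eps|$. As long as $\|\mu\|_4$ is at most a large fixed multiple of $R$, \eqref{West} and~\eqref{occ} bound the integral of $\eps^2+\|W\|$ over $[0,T]$ by
$$T\eps^2+C_R\sum_{0\le j\le T}\bar\sigma(j)\,|\log\bar\sigma(j)|\le C_R\big(\sqrt{\sigma_0}+T\sqrt\eps\big),$$
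which is small. By continuity, $\|\mu\|_4\le CR$ on $[0,T]$. Finally $\sigma(T)\le3\eps$, and $\sigma(T)^2\ge c\eps^2\int_{T-1}^Tn(\psi)^2\ge c\eps^2$ by~\eqref{occ}. So the density at time $T$ is bounded by $CR$ in the frame $(\psi(T),\eps)$, and Proposition~\ref{p:per} applies.
\end{proof}

For $g\in G$, the image $g_\#\rho_0$ is the orientation density obtained by applying a homogeneous incompressible deformation to a sample of density $\rho_0$.

\begin{prop}\label{p:random}
Let $\rho_0$ be a smooth probability density, and let $g$ be a random element of $G$ whose law is absolutely continuous with respect to the Haar measure. For every $\delta>0$ there is $C$, independent of $\Pe$ and $a$, such that $N\ge C\Lambda$ implies $\mathbb P(g_\#\rho_0\in\cU)\ge1-\delta$.
\end{prop}
\begin{proof}
It suffices to fix a compact set $\mathcal A\subset G$ and show that the Haar measure of $\{g\in\mathcal A:g_\#\rho_0\notin\cU\}$ tends to zero with $\eps$. Let $R=1+\sup_{\mathcal A}\|g_\#\rho_0\|_4$. The frame $(\pi,\ell)$ with respect to $\phi$ is just $y=\theta-\pi$. So if $\ell\le\eps_R$, the set in question is empty by Proposition~\ref{p:width}.

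Assume now $\ell>\eps_R$. In the variable $\phi$, the initial density is the image of $\rho_0$ by a left translate $g(0)$ of $g$, which lies in a fixed compact set. The interaction field $F$ is bounded, and Lipschitz as a function of the density in $L^1$, uniformly in $\ell>\eps_R$. Without noise, the solution is $g(\tau)_\#\rho_0$, where
$$\dot g=\big(s+F[g_\#\rho_0]\big)\circ g .$$

This vector field on $G$ has divergence one. Indeed, each fixed element of $\gg$ generates left translations, which preserve the Haar measure. In the variable $\theta$ we have $F=\im z\cos\theta-\re z\sin\theta$. The derivative of $\im z$ along $\cos\theta$ is $\int\cos^2\theta\,\rho$, that of $\re z$ along $-\sin\theta$ is $\int\sin^2\theta\,\rho$, and their sum is one.

Every element of $G$ is, up to a rotation of $y$, the map $y\mapsto\phi$ of a frame $(\psi,\sigma)$. Let $R'=\|\rho_0\|_4+1$. The elements with $\sigma\ge\eps_{R'}$ form a compact set. The initial values for which $g(T)$ belongs to it thus have measure at most $Ce^{-T}$. For the others, $g(T)$ has parameters $(\psi,\sigma)$ with $c_T\le\sigma<\eps_{R'}$, because $\|s'+F'\|\le C$.

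By Proposition~\ref{p:lin}(a) with $q=0$, the noiseless solution is bounded by $C_T$ in $H^6$ on $[0,T]$. The same estimate, applied to the difference, shows that the true solution is within $C_T\eps^2$ of it in $H^4$. For $\eps$ small in terms of $T$, the true density at time $T$ is therefore bounded by $R'$ in the frame $(\psi,\sigma)$, and belongs to $\cU$. It remains to let $T$ tend to infinity.
\end{proof}

\begin{remark}
The first case of this proof involves no randomness. For $a=1$, it shows that $\rho_{per}$ attracts all the densities with $\|\rho\|_4\le R$ when $C_RN\le\Pe\le c_RN^{3/2}$.
\end{remark}

\subsection{Arbitrary initial data}

We now assume that $\varsigma=(1+\omega)/N$ is small. Then $\ell=1$, $\phi=\theta$, $\eps=N^{-1/2}$ and $\|s\|\le2\varsigma$. We first show that any amount of order leads to the periodic solution.

\begin{prop}\label{p:order}
For every $r_0\in(0,1)$, if $\varsigma$ is small enough, then $\cU$ contains every density with $|z|\ge r_0$.
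\end{prop}
\begin{proof}
Here the constants may depend on $r_0$. Writing $z=re^{i\chi}$, we have
$$\frac{dr}{d\tau}=r\int\sin^2(\theta-\chi)\,\rho+O(\varsigma).$$
Let $\delta>0$ and $T=1+4/(r_0\delta)$. For $\varsigma$ small, $r\ge r_0/2$ on $[0,T]$. Since $r\le1$, there is $\tau_0\in[1,T]$ at which $\int\sin^2(\theta-\chi)\rho\le\delta$. Set $h=r_0/100$. At time $\tau_0$, all but $C\delta$ of the mass lies within $h/2$ of $\chi$ or of $\chi+\pi$. As $r\ge r_0/2$, for $\delta$ small the first of these arcs carries a mass at least $\frac12+\frac{r_0}5$.

Let $\tilde v=v/N$, and let $\dot\psi=\tilde v(\psi)$ with $\psi(\tau_0)=\chi$. Take a smooth even cut-off $\varphi$, nonincreasing on $[0,\pi]$, equal to $1$ on $[0,h/2]$ and to $0$ on $[h,\pi]$. Set $m=\int\varphi(\theta-\psi)\rho$. As long as $m\ge\frac12+\frac{r_0}{10}$,
\begin{equation}\label{attr}
-\tilde v'(\psi)=\int\cos(\theta-\psi)\rho-s'(\psi)\ge2m-1-h-\varsigma\ge\frac{r_0}{10}.
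\end{equation}
Since $\|\tilde v''\|\le2$, the quantity $\tilde v(\psi+x)-\tilde v(\psi)=\sin x\,(\tilde v'(\psi)+\tilde v''(\psi)\tan\frac x2)$ then has the sign of $-x$ for $|x|\le h$. Hence $\dot m\ge-C\eps^2$, and~\eqref{attr} holds for $\tau_0\le\tau\le\tau_0+cN$.

In the frame $(\psi,\eps)$ we have $X=n_\eps$ and $V=\tilde v'(\psi)e_0+\eps\tilde v''(\psi)e_-$. By~\eqref{attr}, $V'\ge r_0/20-4X$, so all these times are good with $q=0$. The usual energy estimate for~\eqref{FP} and the Nash inequality give $\|\rho(t)\|_4\le C(N+1/t)^{9/4}$. Thus $\|\mu(\tau_0)\|_4$ is at most a power of $N$, and~\eqref{decay} yields $\|\mu(\tau_0+cN)\|_4\le C$. We conclude by Proposition~\ref{p:per}.
\end{proof}

\begin{prop}\label{p:global}
There is $C$ such that, if $N\ge C(1+\Pe)$, equation~\eqref{FP} has exactly one steady state $\rho_*$ and one nonconstant periodic orbit, that of $\rho_{per}$. The set $\cU$ is open and dense among the probability densities in $L^2$. Every solution that starts outside $\cU$ converges exponentially fast to $\rho_*$.
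\end{prop}
\begin{proof}
Let $r_0$ be a small absolute constant, and let $\varsigma\le r_0/4$ be so small that Proposition~\ref{p:order} holds. A solution that starts outside $\cU$ satisfies $|z|\le r_0$ at all times, and we study the solutions with this property. We use the original time $t$, and write $v=\omega+\im(He^{-i\theta})$ with $H=Nz-ia\omega$.

\medskip\noindent{\it Step 1: The barycentric frame}

\noindent By~\cite{DE}, a probability measure without atoms on the circle has a unique \emph{conformal barycentre}. This is the point $b$ of the open unit disc such that, in the variable $y$ defined by $e^{i\theta}=(e^{iy}+b)/(1+\bar be^{iy})$, the density $\mu=1+f$ satisfies $\hat f_1=0$. It depends smoothly on time by the implicit function theorem, since $|\hat f_2|<1$.

In this variable, $\mu$ solves~\eqref{lin} with $X=|1+\bar be^{iy}|^2/(1-|b|^2)$ and $V=\Omega+\im(\Gamma e^{-iy})$, where
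\begin{equation}\label{bary}
\dot b=i\omega b+\tfrac12(H-\bar Hb^2)-\tfrac12(1-|b|^2)\Gamma,\qquad\Omega=\omega+\im\big((H+\Gamma)\bar b\big).
\end{equation}
The constraint $\hat f_1=0$ determines $\Gamma$ through $\Gamma-\bar\Gamma\hat f_2=-2\int X(X\partial_ye^{iy})'\mu$. For $|\hat f_2|\le1/2$, $\Gamma$ is thus a smooth function of $(b,\hat f_2,\hat f_3)$ that vanishes for $b=0$. We also have
\begin{equation}\label{zb}
z=b+(1-|b|^2)\sum_{j\ge2}(-\bar b)^{j-1}\hat f_j .
\end{equation}

Since $\hat f_1=0$, the term $D_V1=V'$ is orthogonal to $f$. Computing the second harmonic of $D_X^21=\frac12(X^2)''$, we find
\begin{equation}\label{Delta}
\frac d{dt}|f|_*^2=-2|D_Xf|_*^2-2\,\frac{\re(\bar b^2\hat f_2)}{(1-|b|^2)^2}.
\end{equation}
In the variable $\theta$, the operator $D_X$ is $\partial_\theta$. The invariance of $|\cdot|_*$ therefore gives $|D_Xu|_*\ge|u|_*$ for every $u$ with zero mean.

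If $b>0$, then $\cos\theta=\cos y+2b\sin^2y/|1+be^{iy}|^2$, so $\re z\ge\frac b4(1-\re\hat f_2)$. By rotation, for any $b\ne0$,
\begin{equation}\label{zlow}
|z|\ge\frac{|b|}4\Big(1-\frac{\re(\bar b^2\hat f_2)}{|b|^2}\Big).
\end{equation}
So whenever the last term in~\eqref{Delta} is positive, we have $|b|\le4r_0$. It follows that $\frac d{dt}|f|_*^2\le-2|f|_*^2+Cr_0^2$. Using~\eqref{zlow} again, we obtain, for $t$ large,
\begin{equation}\label{small}
|f|_*\le Cr_0,\qquad|b|\le8|z|\le8r_0 .
\end{equation}

\medskip\noindent{\it Step 2: A steady state}

\noindent Let $H=(1-i\omega)\varkappa$ with $|\varkappa|\le4\omega/N$. The invariant density for the drift $\omega+\im(He^{-i\theta})$ depends continuously on $\varkappa$ and satisfies
$$2(j-i\omega)\hat\rho_j=H\hat\rho_{j-1}-\bar H\hat\rho_{j+1}\qquad(j\ge1).$$
Iterating from $|\hat\rho_j|\le1$, we get $|\hat\rho_j|\le|\varkappa|^j$. The condition $H=N\hat\rho_1-ia\omega$ reads
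$$\varkappa=\frac{2(H+ia\omega)}N+\frac{\bar H\hat\rho_2}{1-i\omega}.$$
The right-hand side has modulus at most $2\varsigma|\varkappa|+2\omega/N+|\varkappa|^3\le4\omega/N$. The Brouwer Theorem thus gives a steady state $\rho_*$, with $|z_*|\le4\omega/N\le r_0$ and $\|\rho_*-1\|_2\le C\omega/N$.

By Step 1, $|b_*|+|\Gamma_*|+\|f_*\|_2\le C\omega/N$, and then $\Omega_*\ge\omega/2$. The stationary equation $\Omega_*f_*'=D_{X_*}^2\mu_*-D_{V_*-\Omega_*}\mu_*$ yields the better bound
\begin{equation}\label{fstar}
|f_*'|_*\le C/N .
\end{equation}

\medskip\noindent{\it Step 3: Convergence to the steady state}

\noindent Set $\xi=b-b_*$ and $u=f-f_*$. Under~\eqref{small}, formulas~\eqref{bary} and~\eqref{zb} give
\begin{gather*}
|\Gamma-\Gamma_*|\le C(|\xi|+r_0|u|_*),\\
|\dot\xi-\tfrac N2\xi|+|\Omega-\Omega_*|\le CNr_0(|\xi|+|u|_*).
\end{gather*}
The function $u$ solves~\eqref{lin} with the source term
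$$(D_X^2-D_{X_*}^2)\mu_*-D_{\im((\Gamma-\Gamma_*)e^{-iy})}\mu_*-(\Omega-\Omega_*)f_*' .$$
By~\eqref{fstar}, its $|\cdot|_*$ norm is at most $C(|\xi|+r_0|u|_*)$. For $r_0$ small, there is thus an absolute constant $C_3$ such that
$$\frac d{dt}|u|_*\le-\tfrac12|u|_*+C_3|\xi|,\qquad\frac d{dt}|\xi|\ge\tfrac N4|\xi|-C_3Nr_0|u|_* .$$
If $32C_3^2r_0\le1$, the quantity $Q=|\xi|-|u|_*/(4C_3)$ satisfies
\begin{equation}\label{Q}
\dot Q\ge\tfrac N8\,Q .
\end{equation}
Since $Q$ is bounded, $Q\le0$ for $t$ large. Then $\frac d{dt}|u|_*\le-\frac14|u|_*$, and both $u$ and $\xi$ decay exponentially fast. By interpolation with the bounds on $\rho$ in higher norms, $\rho$ converges exponentially fast to $\rho_*$ in every $H^k$. This proves the dichotomy, and with it the two uniqueness statements.

\medskip\noindent{\it Step 4: Density of $\cU$}

\noindent We consider the smooth semiflow on the positive densities in $H^1$. Inequality~\eqref{Q} holds near $\rho_*$, and so passes to the linearized equation. The derivative of the time-one map at $\rho_*$, which is compact, therefore has an eigenvalue of modulus larger than one. By the centre-stable manifold theorem~\cite{Hen}, the orbits that remain close to $\rho_*$ lie in a $C^1$ manifold $\mathcal W$ of finite positive codimension.

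Along any solution, the adjoint of the linearized equation is, after time reversal, of the form $\partial_tw=w''+\mathcal R(t)w$ with $\|\mathcal R(t)w\|_0\le K\|w\|_1$. A solution of such an equation that vanishes at some time vanishes at all earlier times~\cite{LM}. So the derivative of each time-$j$ map has dense range, and this map is transversal to $\mathcal W$. The preimages of $\mathcal W$, for $j\in\mathbb N$, are then submanifolds of positive codimension, and they cover the complement of $\cU$. By the Baire Theorem, $\cU$ is dense among the positive densities in $H^1$, hence among all densities in $L^2$.
\end{proof}

\appendix
\section{Proof of Proposition~\ref{p:nosteady}}

Suppose that such a zero exists, and move the origin of angles to it. Since $v$ has mean $\omega$,
$$v=-l\,e_0+\omega\,e_- .$$
The shear is nonnegative, so $v(0)=0$ implies $\im z\le0$ in the new coordinate. Let $\Psi$ be the primitive of $v$ on $\R$ with $\Psi(0)=0$. The flux $J=v\rho-\rho'$ is constant, so that $J>0$ and $\rho=J\varrho$, where
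$$\varrho(\theta)=\frac1{1-e^{-2\pi\omega}}\int_\theta^{\theta+2\pi}e^{\Psi(\theta)-\Psi(x)}\,dx$$
(with the Lebesgue measure) is the periodic solution to $\varrho'=v\varrho-1$. Now $J=\int v\rho=-l\im z+\omega\int e_-\rho$. Therefore
\begin{equation}\label{absurd}
\omega\int e_-\varrho\le1 .
\end{equation}
We contradict this inequality. Set $\vartheta=\min(1,l/\omega)$ and $D=l\vartheta^2=\min(l,l^3/\omega^2)$. We assume $D\ge4$, so that $l^{-1/2}\le\vartheta/2$.

We first estimate the contribution of the angles close to $0$. On $[0,\vartheta]$ we have $v=-\sin\theta\,(l-\omega\tan\frac\theta2)$, so $-l\theta\le v\le-l\theta/3$. Hence $\Psi\ge-1/2$ on $[0,l^{-1/2}]$, and $\Psi\le-D/24$ on $[\vartheta/2,\vartheta]$. Since $\omega/(1-e^{-2\pi\omega})\ge c(1+\omega)$, we obtain
\begin{equation}\label{core}
\omega\int_{[0,l^{-1/2}]}e_-\varrho\ge c(1+\omega)\,l^{-3/2}\vartheta\,e^{D/24}\ge c\,\vartheta D^{-3/2}e^{D/24}\ge3\vartheta
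\end{equation}
for $D$ large. If $\omega\le l$, then $\vartheta=1$ and this contradicts~\eqref{absurd}.

If $\omega>l$, we also need the other angles. Set $m=l^2/\omega=\omega\vartheta^2$. The amplitude of $v-\omega$ is $\sqrt{\omega(\omega+m)}$, so $v+m>0$ and
$$v'-m(v+m)\le\sqrt{\omega(\omega+m)(1+m^2)}-m(\omega+m)\le0,$$
the last inequality being equivalent to $m^3/\omega=D^2\ge1$. The periodic function $w=\varrho-1/(v+m)$ thus satisfies $w'\le vw$. So $we^{-\Psi}$ is nonincreasing and tends to $0$ at $+\infty$, which gives $w\ge0$.

The even part of $v+m$ is $\omega(e_-+\vartheta^2)$. Pairing $\theta$ with $-\theta$ and using the convexity of $x\mapsto1/x$, we get
$$\omega\int_{l^{-1/2}<|\theta|\le\pi}e_-\varrho\ge\int_{l^{-1/2}<|\theta|\le\pi}\frac{e_-}{e_-+\vartheta^2}\ge1-l^{-1/2}-\frac{\vartheta^2}{\sqrt{(1+\vartheta^2)^2-1}}\ge1-2\vartheta .$$
Adding~\eqref{core} gives $\omega\int e_-\varrho\ge1+\vartheta$, which again contradicts~\eqref{absurd}.\qed

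\end{document}
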